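\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Proj}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
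\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{Spectral Sections with a Prescribed Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence theorem for spectral sections, proved by Melrose and Piazza and
extended to arbitrary base spaces by Prokhorova, does not control the cut-off
function $r$. We prove sharp versions of it in which $r$ is given in advance.
In the first part the base is arbitrary. We show that a family has an
$r$-spectral section exactly when a perturbation of norm less than $r$ makes it
invertible, and we compute how well a generalized spectral section can be
approximated by $r$-spectral sections. In the second part the base has dimension
$d$. We determine how many eigenvalue bands must stay in $(-r,r)$ to guarantee an
$r$-spectral section for a family homotopic to an invertible one. The answer is
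$2\lfloor d/2\rfloor$ for $d=3$ and $d\geq5$, and $3$ for $d=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is a family $\A=(\A_x)_{x\in X}$ of self-adjoint, possibly unbounded,
operators on a separable complex Hilbert space $H$ of infinite dimension. The
base $X$ is a non-empty topological space.

All such families are assumed to be \emph{Riesz continuous}: the operator
$f(\A_x)$ is norm continuous in $x$, where $f(t)=t(1+t^2)^{-1/2}$.
Projections are orthogonal. The spaces $\B(H)$ of bounded operators and
$\Proj(H)$ of projections carry the norm topology. Paracompact spaces are
Hausdorff, and $\dim$ is the covering dimension.

\sub{Spectral sections.}
We call a continuous function $r\colon X\to(0,\infty)$ a \emph{cut-off function}
for $\A$ if $[-r_x,r_x]$ never meets the essential spectrum of $\A_x$. For
operators with compact resolvents this is no restriction. Put
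\[ S^+_x=\one_{[r_x,\infty)}(\A_x),\qquad S^-_x=\one_{(-\infty,-r_x]}(\A_x). \]
An \emph{$r$-spectral section} \cite{MP,Pr1} is a continuous map
$Q\colon X\to\Proj(H)$ with $S^+_x\leq Q_x\leq 1-S^-_x$ for all $x$. A
\emph{spectral section} is an $r$-spectral section for some $r$. A
\emph{generalized spectral section} \cite{DZ} is a continuous map
$P\colon X\to\Proj(H)$ for which all the operators
$P_x-\one_{[0,\infty)}(\A_x)$ are compact.

\sub{Unspecified cut-off.}
Over a compact base, the only obstruction to a spectral section is the index in
$K^1(X)$ \cite[Proposition 1]{MP}. Prokhorova removed the compactness assumption.

\begin{prop}[{\cite[Theorem 4.4]{Pr1}}]\label{prop:Pr}
For a family $\A$ with compact resolvents over any space $X$, it is equivalent to
have a spectral section, to have a generalized spectral section, and to be
homotopic through such families to an invertible one. Every generalized spectral
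section is homotopic to spectral sections which are arbitrarily close to it in the
uniform norm.
\end{prop}

Ivanov \cite{Iv} proved versions for Hilbert bundles, and treated weak spectral
sections of Fredholm families. In these theorems the cut-off is taken as large as
the construction requires. Its size matters, however, since it bounds the part of
the spectrum where $Q$ differs from the Atiyah--Patodi--Singer projection. Meier
\cite{Me} introduced the infimum of the constant cut-offs and computed it for Dirac
families on the flat $3$-torus. Sasahira and Stoffregen \cite{SS} built spectral
sections localized in intervals of bounded length, for Dirac families on
$3$-manifolds. We study the question for general families.

\sub{Arbitrary base spaces.}
The first part of the paper gives a form of Proposition \ref{prop:Pr} which holds
for each cut-off function separately. It does not require compact resolvents.

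\medskip\noindent\textbf{Theorem \ref{thm:main}.}
\textit{Let $X$ be any topological space and $r$ a cut-off function for $\A$.
The following are equivalent.}
\begin{enumerate}\itshape
\item $\A$ has an $r$-spectral section.
\item $\A$ has a generalized spectral section $P$ with
$\Ker P_x\cap\im S_x^+=0$ and $\im P_x\cap\im S_x^-=0$ for all $x$.
\item There is a norm continuous family of self-adjoint operators $C_x$ such that
$\norm{C_x}<r_x$ and $\A_x+C_x$ is invertible for all $x$.
\end{enumerate}
\textit{Further, let $P$ be a generalized spectral section and
$\eps\colon X\to(0,1]$ be continuous. An $r$-spectral section $Q$ with
$\norm{Q_x-P_x}<\eps_x$ for all $x$ exists if and only if
\[ \max\bigl(\norm{(1-P_x)S_x^+},\ \norm{P_xS_x^-}\bigr)<\eps_x
   \quad\text{for all } x. \]
Any such $Q$ is homotopic to $P$ through generalized spectral sections.}
\medskip

Thus the approximation problem can be decided point by point. Taking $r$ large
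recovers the approximation statement of Proposition \ref{prop:Pr}; see Corollary
\ref{cor:large}.

\sub{Trivializing operators.}
By \cite[Theorem 5.4]{Pr1}, an $r$-spectral section is the positive spectral
projection of an invertible family $\A+C$, where $C$ has finite rank and
$\norm C<2r$. Theorem \ref{thm:triv} replaces $2r$ by $r$. As a consequence, Meier's
infimum is always equal to the distance from $\A$ to the invertible families.

\sub{Finite-dimensional base spaces.}
The second part gives conditions that involve only eigenvalues. A generalized
spectral section allows one to number the eigenvalues as continuous functions
$\dots\leq\lambda_j\leq\lambda_{j+1}\leq\dots$ of $x$, which we call
\emph{bands}. Put
\begin{equation}\label{eq:nu}
\nu(d)=\begin{cases}0, & d\leq 2,\\ 3, & d=4,\\
2\lfloor d/2\rfloor, & d=3 \text{ or } d\geq5.\end{cases}
\end{equation}

\noindent\textbf{Theorems \ref{thm:bands} and \ref{thm:sharp}.}
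\textit{Let $d\geq3$, let $X$ be paracompact with $\dim X\leq d$, and let $\A$ have
a generalized spectral section. If $\nu(d)$ bands satisfy $|\lambda_j|<r$ on all of
$X$, then $\A$ has an $r$-spectral section. For every $d\geq3$ this is false with
$\nu(d)-1$ bands, even for operators with compact resolvents over a connected finite
complex.}
\medskip

For a connected base of dimension at most $2$ we get a condition on the eigenvalues
which is both necessary and sufficient. Theorem \ref{thm:deform} deforms a
\emph{given} generalized spectral section into an $r$-spectral section. Its
dimension bound is also sharp, and it allows infinite-dimensional bases.

\sub{Related results and methods.}
Arbitrary bases are handled as in \cite{Pr1}, by partitions of unity on a universal
metrizable space. Our results also have precursors in operator algebras.
The equivalence $1\Leftrightarrow3$ is an analogue, for unbounded operators and
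variable cut-offs, of the formula of Brown and Pedersen \cite{BP} for the distance to
the self-adjoint invertible elements of a $C^*$-algebra. For a single projection, a
non-sharp form of the approximation estimate goes back to Davidson \cite{Da}; the
sharp form is derived here from Parrott's theorem \cite{Pa}.

For projections of finite rank over a compact base, Bratteli and Elliott \cite{BE}
placed a continuous projection between two semicontinuous ones when the ranks leave
room of about $d/2$ on either side; see also \cite{DNNP}. So in that setting the
order of growth of our bound was known. The special role of dimension $2$ appears in
the work of Choi and Elliott \cite{CE}. What we add is the exact value in every
dimension and the control of the homotopy class, for projections of infinite rank
and non-compact bases. The main tool is Michael's selection theorem \cite{Mi2}.
The $\Z_2$-graded case is not considered.

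\section{Preliminaries}

\sub{Operators with a cut-off.}
Let $\ZZ$ be the set of pairs $z=(A,r)$, where $A$ is self-adjoint, $r>0$, and
$[-r,r]$ does not meet the essential spectrum of $A$. We metrize $\ZZ$ by the
embedding $z\mapsto(f(A),r)$. A family with a cut-off function is then a continuous
map $x\mapsto z_x=(\A_x,r_x)$ from $X$ to $\ZZ$. Put
\[ S^+(z)=\one_{[r,\infty)}(A),\quad S^\circ(z)=\one_{(-r,r)}(A),\quad
   S^-(z)=\one_{(-\infty,-r]}(A), \]
and denote their ranges by $H^+$, $H^\circ$, $H^-$. The space $H^\circ$ has finite
dimension. Define two closed subsets of $\Proj(H)$:
\[ \Ss(z)=\{Q \mid S^+\leq Q\leq1-S^-\}\ \subset\
   \G(z)=\{P\mid P-S^+\text{ is compact}\}. \]

If real numbers $t<t'$ are not in the spectrum of $A_0$, then
$\one_{[t,\infty)}(A)$ and $A\one_{(t,t')}(A)$ are norm continuous for $A$ near
$A_0$, by functional calculus for $f(A)$. The projections $S^\pm$ are discontinuous
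on $\ZZ$, but they have the following semicontinuity property.

\begin{lem}\label{lem:local}
Let $z_0=(A_0,r_0)\in\ZZ$. Choose $s\in(0,r_0)$ so that $A_0$ has no spectrum in
$\{s\leq|t|<r_0\}$, and put $E^\alpha(z)=S^\alpha(A,s)$ for
$\alpha\in\{+,\circ,-\}$. On a neighbourhood of $z_0$:
\begin{enumerate}
\item the $E^\alpha$ are continuous, and $E^\pm\geq S^\pm$ with equality at $z_0$;
\item there is a continuous unitary-valued map $u$ with $u(z_0)=1$ and
$u(z)\Ss(z_0)u(z)^*\subset\Ss(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds where $r>s$ and $\pm s$ are not in the spectrum of $A$. The
operator $w=\sum_\alpha E^\alpha(z)E^\alpha(z_0)$ equals $1$ at $z_0$ and satisfies
$wE^\alpha(z_0)=E^\alpha(z)w$. Hence, near $z_0$, the unitary $u=w(w^*w)^{-1/2}$
conjugates $E^\alpha(z_0)$ to $E^\alpha(z)$. For $Q\in\Ss(z_0)$ we obtain
$S^+\leq E^+\leq uQu^*\leq1-E^-\leq1-S^-$.
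\end{proof}

The \emph{defect} of a projection $P$ with respect to $z$ is
\[ \delta(z,P)=\max\bigl(\norm{(1-P)S^+},\ \norm{PS^-}\bigr)\in[0,1]. \]
It vanishes exactly for $P\in\Ss(z)$. It is upper semicontinuous on
$\ZZ\times\Proj(H)$: replacing $S^\pm$ by $E^\pm$ gives a continuous majorant which
agrees with $\delta$ when $z=z_0$.

\sub{Graph coordinates.}
We recall the usual chart on $\Proj(H)$ centred at $P$. Let
$\T(P)=(1-P)\B(H)P$. For $T\in\T(P)$ put
\[ v(T)=(1+T-T^*)(1+T^*T+TT^*)^{-1/2},\qquad \Gamma(P,T)=v(T)Pv(T)^*. \]
The operator $v(T)$ is unitary. The projection $Q=\Gamma(P,T)$ has range
$(1+T)\im P$ and kernel $(1-T^*)\Ker P$, and
\begin{equation}\label{eq:angle}
\norm{Q-P}=f(\norm T).
\end{equation}
Every $Q$ with $\norm{Q-P}<1$ comes from a unique $T$, namely
\begin{equation}\label{eq:T}
T(P,Q)=(1-P)(Q-P)P\,\bigl(1-(Q-P)^2\bigr)^{-1}.
\end{equation}
Let $L(z,P)=\{T\in\T(P)\mid\Gamma(P,T)\in\Ss(z)\}$. By the description of the range
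and the kernel, this set is cut out of $\T(P)$ by the equations
\begin{equation}\label{eq:L}
TS^+=(1-P)S^+,\qquad T^*S^-=-PS^-.
\end{equation}

\begin{lem}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item The set $L(z,P)$ is closed and convex. Every $T_0\in L(z_0,P_0)$ is the value
at $(z_0,P_0)$ of a continuous map $(z,P)\mapsto T\in L(z,P)$ defined near that point.
\item For $\norm{Q-P}<1$, the path $[P,Q]_t=\Gamma(P,tT(P,Q))$, $t\in[0,1]$, joins
$P$ to $Q$, depends continuously on $(P,Q)$, and stays within distance $\norm{Q-P}$
of $P$. If both ends lie in $\Ss(z)$, or both lie in $\G(z)$, then so does the path.
\end{enumerate}
\end{lem}

\begin{proof}
Closedness and convexity follow from \eqref{eq:L}. The local map is
$T(P,u(z)Q_0u(z)^*)$, where $Q_0=\Gamma(P_0,T_0)$ and $u$ is given by Lemma
\ref{lem:local}. In the second part, the distance bound follows from
\eqref{eq:angle} and the claim about $\Ss(z)$ from convexity. If $Q-P$ is compact,
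then $T=T(P,Q)$ is compact by \eqref{eq:T}, and so is $v(tT)-1$.
\end{proof}

\sub{Bounded perturbations.}
The next lemma uses a standard integral formula; compare \cite[Appendix A]{CP}.

\begin{lem}\label{lem:add}
If $C$ is a norm continuous family of bounded self-adjoint operators, then $\A+C$ is
Riesz continuous.
\end{lem}

\begin{proof}
Put $\mu=\sqrt{1+\tau^2}$ and $R=(A+i\mu)^{-1}$. Then
$f(A)=\frac2\pi\int_0^\infty\re R\,d\tau$ in the strong topology, and
$(A+C+i\mu)^{-1}=R(1+CR)^{-1}$. Therefore
\[ f(A+C)=f(A)-\frac2\pi\int_0^\infty\re\bigl(R(1+CR)^{-1}CR\bigr)\,d\tau. \]
The operator $R$ is a continuous function of $f(A)$, so the integrand is norm
continuous in $(A,C)$. Its norm is at most $\norm C/(1+\tau^2)$. By dominated
convergence, $f(A+C)$ is continuous on the metrizable space of pairs $(A,C)$.
\end{proof}

\part{Arbitrary base spaces}

In this part no assumption is made on $X$.

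\section{Approximation by spectral sections}

\sub{A single operator.}
We first compute the distance from a projection to $\Ss(z)$.

\begin{prop}\label{prop:dist}
Every $Q\in\Ss(z)$ satisfies $\norm{Q-P}\geq\delta(z,P)$. If $\delta(z,P)<1$, then
equality holds for some $Q\in\Ss(z)$.
\end{prop}

\begin{proof}
For $Q\in\Ss(z)$ we have $(Q-P)S^+=(1-P)S^+$ and $(P-Q)S^-=PS^-$. This gives the
inequality.

Let $\delta=\delta(z,P)<1$. Both $P|_{H^+}$ and $(1-P)|_{H^-}$ are bounded below by
$\sqrt{1-\delta^2}$. Hence $PH^+$ and $(1-P)H^-$ are closed, and the operators
\begin{align*}
T_1&\colon PH^+\to\Ker P, & P\xi&\mapsto(1-P)\xi && (\xi\in H^+),\\
T_2&\colon (1-P)H^-\to\im P, & (1-P)\eta&\mapsto-P\eta && (\eta\in H^-)
\end{align*}
have norm at most $\delta/\sqrt{1-\delta^2}=f^{-1}(\delta)$. Since $\xi\perp\eta$,
\[ \bra{T_1P\xi,(1-P)\eta}=\bra{(1-P)\xi,\eta}=-\bra{P\xi,\eta}
   =\bra{P\xi,T_2(1-P)\eta}. \]
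So $T_1$ is a column and $T_2^*$ is a row of a $2\times2$ block operator
$\im P\to\Ker P$, and they agree in their common entry. Parrott's theorem \cite{Pa}
says that the fourth entry can be chosen so that the norm of the block operator is
the larger of the norms of the column and the row. The resulting $T\in\T(P)$
satisfies \eqref{eq:L}, and $\norm{\Gamma(P,T)-P}\leq\delta$ by \eqref{eq:angle}.
\end{proof}

\sub{Families.}
In the next theorem $P$ need not be a generalized spectral section.

\begin{thm}\label{thm:approx}
Let $r$ be a cut-off function for $\A$, and let $P\colon X\to\Proj(H)$ and
$\eps\colon X\to(0,1]$ be continuous. An $r$-spectral section $Q$ with
$\norm{Q_x-P_x}<\eps_x$ for all $x$ exists if and only if $\delta(z_x,P_x)<\eps_x$
for all $x$.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{prop:dist}. For sufficiency, consider the
metrizable space
\[ W=\{(z,P,\eps)\in\ZZ\times\Proj(H)\times(0,1]\mid\delta(z,P)<\eps\}. \]
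Assign to each of its points the convex set $\{T\in L(z,P)\mid f(\norm T)<\eps\}$.
This set is non-empty by Proposition \ref{prop:dist}. By Lemma \ref{lem:graph}, an
element of it can be chosen continuously near any point of $W$. A locally finite
partition of unity on $W$ combines the local choices into a continuous choice
$T(z,P,\eps)$ on all of $W$. Put $Q_x=\Gamma(P_x,T(z_x,P_x,\eps_x))$.
\end{proof}

\begin{cor}[\cite{Pr1}]\label{cor:large}
Let $\A$ have compact resolvents and a generalized spectral section $P$. For every
$\eps\in(0,1]$ there is a spectral section $Q$, homotopic to $P$, with
$\norm{Q_x-P_x}<\eps$ for all $x$.
\end{cor}

\begin{proof}
Consider the metrizable space of pairs $(A,P)$ such that $A$ has compact resolvent
and $K=P-\one_{[0,\infty)}(A)$ is compact. The defect
$\delta((A,r),P)=\max\norm{KS^\pm}$ decreases to $0$ as $r\to\infty$. So the values
of $r$ with $\delta<\eps$ form a ray. By upper semicontinuity, each such value also
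works for nearby pairs. A partition of unity gives a continuous function $r(A,P)$
with $\delta<\eps$. Now apply Theorem \ref{thm:approx} and use the homotopy
$[P,Q]_t$.
\end{proof}

\section{Trivializing operators}

\sub{The norm of a trivializing operator.}
As in \cite[Section 5]{Pr1}, we use the fact that the trivializing operators for a
given spectral section form a convex set. We construct them only locally, which
gives a better bound.

\begin{thm}\label{thm:triv}
Let $Q$ be an $r$-spectral section for $\A$. There is a norm continuous family of
self-adjoint operators $C_x$, with $\im C_x\subset\im S^\circ(z_x)$ and
$\norm{C_x}<r_x$, such that $\A_x+C_x$ is invertible and
$Q_x=\one_{[0,\infty)}(\A_x+C_x)$.
\end{thm}

\begin{proof}
We work on the metrizable space of pairs $(z,Q)$ with $Q\in\Ss(z)$. The symmetry
$J=2Q-1$ equals $\pm1$ on $H^\pm$ and preserves $H^\circ$, so it preserves the domain
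of $A$. We look for a self-adjoint $C$ such that
\begin{enumerate}
\item[(a)] $C$ vanishes on $H^\pm$, and $A+C$ commutes with $J$;
\item[(b)] $\norm C<r$, and $J(A+C)$ is bounded below by a positive constant.
\end{enumerate}
These conditions imply the conclusion and are convex in $C$. By a partition of unity,
it suffices to meet them continuously near a given point $(z_0,Q_0)$.

Take $s$ and $E^\circ$ from Lemma \ref{lem:local}, and fix $\eta\in(0,r_0-s)$. Choose
$s'>r_0$ with $\pm s'$ outside the spectrum of $A_0$, and put
$F=\one_{(-s',s')}(A)$. Near $z_0$ we have $E^\circ\leq S^\circ\leq F$, so $J$
commutes with $F$ and with $A(1-F)$. The operators
\[ D=E^\circ(\eta J-A)E^\circ,\qquad C=\tfrac12\bigl(J(AF+D)J-AF+D\bigr) \]
are norm continuous near $(z_0,Q_0)$ and vanish on $H^\pm$. Moreover,
\[ A+C=\tfrac12\bigl((A+D)+J(A+D)J\bigr), \]
which proves (a).

At $(z_0,Q_0)$ we have $E^\circ=S^\circ$, so $A+D=A(1-S^\circ)+\eta JS^\circ$ already
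commutes with $J$. At that point, therefore,
\[ C=D,\qquad\norm C\leq s+\eta<r_0,\qquad
   J(A+C)=|A|(1-S^\circ)+\eta S^\circ\geq\eta. \]
The inequality $\norm C<r$ persists nearby. So does strict positivity of the norm
continuous self-adjoint operator $J(AF+C)+1-F$, which equals $J(A+C)$ on $\im F$.
On $\Ker F$ we have $J(A+C)=|A|\geq s'$. This proves (b).
\end{proof}

\sub{The existence criterion.}
We can now prove the first theorem of the Introduction.

\begin{thm}\label{thm:main}
Let $r$ be a cut-off function for $\A$. The following are equivalent.
\begin{enumerate}
\item $\A$ has an $r$-spectral section.
\item $\A$ has a generalized spectral section $P$ with
$\Ker P_x\cap\im S_x^+=0$ and $\im P_x\cap\im S_x^-=0$ for all $x$.
\item There is a norm continuous family of self-adjoint operators $C_x$ such that
$\norm{C_x}<r_x$ and $\A_x+C_x$ is invertible for all $x$.
\end{enumerate}
Let $P$ be a generalized spectral section and $\eps\colon X\to(0,1]$ be continuous.
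An $r$-spectral section $Q$ with $\norm{Q_x-P_x}<\eps_x$ for all $x$ exists if and
only if $\delta(z_x,P_x)<\eps_x$ for all $x$. Any such $Q$ is homotopic to $P$
through generalized spectral sections.
\end{thm}

\begin{proof}
The last two claims follow from Theorem \ref{thm:approx} and Lemma \ref{lem:graph}.
An $r$-spectral section satisfies condition 2, and $(1\Rightarrow3)$ follows from
Theorem \ref{thm:triv}.

$(2\Rightarrow1)$ The operators $(1-P)S^+$ and $PS^-$ are compact, so they attain
their norms. If one of these norms were $1$, there would be a unit vector in
$\Ker P\cap H^+$ or in $\im P\cap H^-$. Hence $\delta<1$ everywhere, and Theorem
\ref{thm:approx} applies with $\eps=1$.

$(3\Rightarrow1)$ The family $P_x=\one_{[0,\infty)}(\A_x+C_x)$ is continuous by Lemma
\ref{lem:add}. By Theorem \ref{thm:approx}, it is enough to show that
$\delta(z,P)\leq\norm C/r$ at each point. This is the Davis--Kahan inequality
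\cite{DK}, and we recall its proof. Let $\xi\in H^+$ and $\eta\in\Ker P$ be unit
vectors with bounded spectral support for $A$ and $A+C$ respectively. The function
$g(t)=\bra{e^{-tA}\xi,\,e^{t(A+C)}\eta}$ tends to $0$ as $t\to\infty$, and for $t\geq 0$
\[ |g'(t)|=|\bra{Ce^{-tA}\xi,\,e^{t(A+C)}\eta}|\leq\norm Ce^{-rt}. \]
Thus $|\bra{\xi,\eta}|\leq\norm C/r$, and by density
$\norm{(1-P)S^+}\leq\norm C/r$. Changing the signs of $A$ and $C$ gives the same
bound for $\norm{PS^-}$.
\end{proof}

For a family with compact resolvents, let $R_{\inf}(\A)\in[0,\infty]$ be the infimum
of the constants $R$ for which an $R$-spectral section exists \cite{Me}.

\begin{cor}\label{cor:dist}
Let $\A$ have compact resolvents. Then
\[ R_{\inf}(\A)=\inf_C\ \sup_{x\in X}\norm{C_x}, \]
where $C$ runs over the norm continuous self-adjoint families with $\A+C$ invertible.
If $\A$ has an $r$-spectral section and $B$ is a norm continuous family of bounded
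self-adjoint operators, then $\A+B$ has a spectral section with cut-off
$r_x+\norm{B_x}$.
\end{cor}

\begin{proof}
Both claims follow from $(1\Leftrightarrow3)$. For the second one, perturb $\A+B$ by
$C-B$.
\end{proof}

\part{The dimension of the base}

From now on $X$ is paracompact and $r$ is a cut-off function for $\A$.

\section{Deformation of generalized spectral sections}

\sub{Selection theorems.}
Let $\Phi$ assign to each $x\in X$ a non-empty closed subset of a complete metric
space $M$. A \emph{selection} is a continuous map $\varphi$ with
$\varphi(x)\in\Phi(x)$. Assume that $\Phi$ is lower semicontinuous, that is, the set
$\{x\mid\Phi(x)\cap U\neq\emptyset\}$ is open for every open $U\subset M$. This holds
if every point of every $\Phi(x)$ lies on a selection defined near $x$. Michael proved
that every selection over a closed, possibly empty, subset of $X$ extends to $X$ in
each of the following cases.
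\begin{enumerate}
\item[(M1)] $M$ is a Banach space and the sets $\Phi(x)$ are convex
\cite[Theorem 3.2$''$]{Mi1}.
\item[(M2)] $\dim X\leq n+1$, and the sets $\Phi(x)$ are $n$-connected and
equi-locally contractible \cite[Theorem 1.2]{Mi2}.
\end{enumerate}
The last condition means that every neighbourhood $U$ of a point of $M$ contains a
neighbourhood $V$ of that point such that each non-empty $V\cap\Phi(x)$ contracts to
a point inside $U\cap\Phi(x)$. It holds if all open balls of radius less than $1$ in
the metric spaces $\Phi(x)$ are contractible: take for $V$ and $U$ concentric balls
of radii $\rho$ and $3\rho$, with $\rho<1/2$.

\sub{The margin.}
For projections with compact difference, let $\ind(P,P')$ be the Fredholm index of
$P'\colon\im P\to\im P'$. It is locally constant, satisfies
$\ind(P,P'')=\ind(P,P')+\ind(P',P'')$, and equals $\rk(P-P')$ when $P\geq P'$
\cite{ASS}. For $P\in\G(z)$ put
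\[ n^+=\ind(P,S^+),\qquad n^-=\ind(1-S^-,P),\qquad m=\min(n^+,n^-). \]
Then $n^++n^-=\dim H^\circ$. We call $m$ the \emph{margin} of $P$. It is constant
along paths in $\G(z)$ and non-negative on $\Ss(z)$.

In the notation of Lemma \ref{lem:local}, $n^+=\ind(P,E^+)+\rk(E^+-S^+)$. The first
term is locally constant and the second vanishes at $z_0$. So $n^+$ is lower
semicontinuous in $(z,P)$, and the same holds for $n^-$ and $m$.

Let $\G_P$ be the set of projections $P'$ with $P'-P$ compact and $\ind(P',P)=0$, and
let $\Ss_P(z)=\Ss(z)\cap\G_P$. If $m\geq0$, then $\Ss_P(z)$ is the Grassmannian of
$n^+$-planes in $H^\circ$.

\begin{lem}\label{lem:conn}
If $P\in\G(z)$ has margin at least $k\geq0$, then the pair $(\G_P,\Ss_P(z))$ is
$(2k+1)$-connected.
\end{lem}

\begin{proof}
Let $g\colon(D^i,\partial D^i)\to(\G_P,\Ss_P(z))$ with $0\leq i\leq2k+1$. We must
deform $g$ into $\Ss_P(z)$ relative to $\partial D^i$.

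Choose finite rank projections $F_j^\pm\leq S^\pm$ converging strongly to $S^\pm$, and
put $F_j=F_j^-+S^\circ+F_j^+$. Let $G_j\subset\G_P$ consist of the projections which
agree with $S^+$ on $\Ker F_j$. It is a Grassmannian of subspaces of $\im F_j$. The
values of $g-S^+$ form a compact set of compact operators, so
$S^++F_j(g-S^+)F_j$ converges to $g$ uniformly. For large $j$ the map
\[ g_j=\one_{(1/2,\infty)}\bigl(S^++F_j(g-S^+)F_j\bigr) \]
is therefore continuous and close to $g$. It takes values in $G_j$ and equals $g$ on
$\partial D^i$. The homotopy $[g,g_j]_t$ moves $g$ into $G_j$.

Take a complete flag in $\im F_j$ passing through $\im F_j^+$ and
$\im(F_j^++S^\circ)$. The Schubert cells of $G_j$ correspond to Young diagrams, and
the real dimension of a cell is twice the number of boxes. The subspace $\Ss_P(z)$ is
the subcomplex of diagrams which fit into an $n^+\times n^-$ rectangle. Any other
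diagram has at least $k+1$ boxes. So $\Ss_P(z)$ contains the $(2k+1)$-skeleton of
$G_j$, and cellular approximation finishes the proof.
\end{proof}

\sub{The deformation theorem.}
A generalized spectral section which is homotopic to an $r$-spectral section has
non-negative margin. The converse holds if the margin is small only on sets of small
dimension.

\begin{thm}\label{thm:deform}
Let $P$ be a generalized spectral section for $\A$ with margin $m\geq0$, which is an
$r$-spectral section over a closed, possibly empty, set $Y\subset X$. Put
$X_k=\{x\mid m(x)\leq k\}$. Suppose that, for every $k\geq0$, all closed subsets of
$X$ contained in $X_k\setminus Y$ have dimension at most $2k+1$. Then $P$ is homotopic
to an $r$-spectral section, through generalized spectral sections and relative to $Y$.

In particular, this holds if $m\geq k$ and $\dim X\leq2k+1$ for some $k\geq0$.
\end{thm}

\begin{proof}
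Let $M$ be the space of paths $[0,1]\to\Proj(H)$ with the uniform metric. Let
$\Phi(x)$ be the closed set of paths in $\G(z_x)$ which start at $P_x$ and end in
$\Ss(z_x)$. We need a selection of $\Phi$ which consists of constant paths over $Y$.

The set $\Phi(x)$ is the homotopy fibre of the inclusion
$\Ss_{P_x}(z_x)\subset\G_{P_x}$. By Lemma \ref{lem:conn}, it is non-empty and
$2m(x)$-connected. An open ball of radius less than $1$ in $\Phi(x)$ is contracted to
its centre $\omega_0$ by the homotopy $[\omega_0(\cdot),\omega(\cdot)]_s$ of Lemma
\ref{lem:graph}. So the sets $\Phi(x)$ are equi-locally contractible.

\smallskip
1. \emph{A selection $\omega$ over a closed set $K$ extends to a closed neighbourhood
of $K$.}

The map $x\mapsto\omega_x-P_x$ takes values in the Banach space of paths of compact
self-adjoint operators starting at $0$. By (M1) it extends to a continuous map
$\kappa$ on $X$. On a neighbourhood of $K$, the number $1/2$ is outside the spectrum
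of $P_x+\kappa_x(t)$ for all $t$. There
\[ \omega'_x(t)=\one_{(1/2,\infty)}\bigl(P_x+\kappa_x(t)\bigr) \]
is a continuous family of paths in $\G(z_x)$ which start at $P_x$, and
$\omega'=\omega$ over $K$.

It remains to correct the end points $P'_x=\omega'_x(1)$. The defect
$\delta(z_x,P'_x)$ vanishes on $K$, so it is less than $1$ on a closed neighbourhood
$K'$ of $K$. By Proposition \ref{prop:dist} and Lemma \ref{lem:graph}, the sets
$L(z_x,P'_x)$, $x\in K'$, satisfy the hypotheses of (M1). They contain $0$ for
$x\in K$. Hence they have a selection $T_x$ which vanishes on $K$, and $T_x$ is
compact by \eqref{eq:T}. The required extension is
$t\mapsto v(tT_x)\,\omega'_x(t)\,v(tT_x)^*$.

Applied to one-point sets $K$, this step shows that $\Phi$ is lower semicontinuous.

\smallskip
2. \emph{Induction on the margin.}

We construct closed sets $K_{-1}\subset K_0\subset\cdots$ with
$Y\cup X_k\subset\operatorname{int}K_k$, together with compatible selections over
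them. Since $X_{-1}=\emptyset$, step 1 applied to the constant paths over $Y$ gives
$K_{-1}$.

Suppose that $K_{k-1}$ is constructed. The set
$Z=X_k\setminus\operatorname{int}K_{k-1}$ is closed, because $m$ is lower
semicontinuous. It does not meet $Y$, so $\dim Z\leq2k+1$. On $Z$ we have $m=k$, so
the sets $\Phi(x)$ are $2k$-connected there. By (M2), the selection extends from
$Z\cap K_{k-1}$ to $Z$. This gives a selection over the closed set
$K_{k-1}\cup Z\supset X_k$, and step 1 extends it to a closed neighbourhood $K_k$.

The interiors of the sets $K_k$ cover $X$, so we obtain a selection over $X$.
\end{proof}

\begin{cor}\label{cor:class}
Let $\dim X\leq2k$. The inclusion induces a bijection between the homotopy classes of
$r$-spectral sections with margin $\geq k$ and the homotopy classes of generalized
spectral sections with margin $\geq k$.
\end{cor}

\begin{proof}
Theorem \ref{thm:deform} gives surjectivity. For injectivity, apply it to
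$X\times[0,1]$ and $Y=X\times\{0,1\}$. This product is paracompact and has dimension
at most $2k+1$ \cite{Mo}.
\end{proof}

\section{Counting bands}

\sub{Bands.}
Fix a generalized spectral section $P$. For $t$ in the gap of the essential spectrum
of $\A_x$ that contains $0$, put $n(x,t)=\ind(P_x,\one_{[t,\infty)}(\A_x))$. Give an
eigenvalue $t$ of multiplicity $\mu$ the numbers $n(x,t)+1,\dots,n(x,t)+\mu$, and let
$\lambda_j(x)$ be the eigenvalue with number $j$, if there is one. The function $n$ is
locally constant where $t$ is not an eigenvalue, so the bands $\lambda_j$ are
continuous.

The eigenvalues in $(-r_x,r_x)$ are those with $-n^-(x)<j\leq n^+(x)$. Put
\[ N=\inf_Xn^++\inf_Xn^-\in\Z\cup\{-\infty\}. \]
Then exactly $\max(N,0)$ bands satisfy $|\lambda_j|<r$ on all of $X$.

If $X$ is connected, another choice of $P$ shifts $n^+$ and $n^-$ by opposite
constants, so $N$ does not depend on $P$. In that case $N\geq0$ is necessary for the
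existence of an $r$-spectral section.

\begin{thm}\label{thm:bands}
Let $\dim X\leq d$, and let $\A$ have a generalized spectral section with
$N\geq\nu(d)$, where $\nu$ is given by \eqref{eq:nu}. Then $\A$ has an $r$-spectral
section.
\end{thm}

\begin{proof}
Replace $\A_x$ by $\A_x\oplus2r_x\oplus(-2r_x)$ on $H\oplus H\oplus H$, and $P_x$ by
$P_x\oplus1\oplus0$. This preserves $n^\pm$. The $r$-spectral sections of the new
family are the maps $Q\oplus1\oplus0$, where $Q$ is an $r$-spectral section of the old
one. So we may assume that $P_x$ has infinite rank and corank.

By Kuiper's theorem, on the space of such projections there is a continuous
unitary-valued map $g$ for which $g(P)^*Pg(P)$ is constant; see
\cite[Section 2]{Pr2}. After conjugation by $g(P_x)$ we may assume that $P$ does not
depend on $x$. A finite rank change of $P$ replaces $(n^+,n^-)$ by $(n^++j,\,n^--j)$,
with any prescribed $j\in\Z$. We can therefore arrange that
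\[ n^+\geq\lceil\nu(d)/2\rceil,\qquad n^-\geq\lfloor\nu(d)/2\rfloor
   \qquad\text{on all of } X. \]

1. Let $d=3$ or $d\geq5$, and put $k=\lfloor d/2\rfloor$. Then $m\geq k$ and
$d\leq2k+1$, so Theorem \ref{thm:deform} applies.

\smallskip
In the remaining cases we do not keep the homotopy class of $P$. Consider the
non-empty Grassmannians $G_x=\Ss_P(z_x)$ in the complete metric space $\G_P$. They are
lower semicontinuous in $x$ by Lemma \ref{lem:local}, and equi-locally contractible by
Lemma \ref{lem:graph}. Any selection of them is an $r$-spectral section.

\smallskip
2. Let $d\leq2$. Complex Grassmannians are simply connected, so (M2) applies with
$n=1$.

\smallskip
3. Let $d=4$. Now $G_x\cong U(p+q)/(U(p)\times U(q))$ with $p\geq2$ and $q\geq1$. The
map $\pi_3U(p)\to\pi_3U(p+q)$ is onto, so the exact homotopy sequence gives
\[ \pi_1G_x=0,\qquad\pi_2G_x=\Z,\qquad\pi_3G_x=0. \]
We kill the groups $\pi_2G_x$ for all $x$ at once.

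By Lemma \ref{lem:conn}, the inclusion $G_x\subset\G_P$ induces isomorphisms on
$\pi_i$ for $i\leq2$. The map $\one_{(1/2,\infty)}$ retracts onto $\G_P$ an open
subset of the affine Banach space of compact self-adjoint perturbations of $P$. So
$\G_P$ has the homotopy type of a CW complex. The projective space $\mathbb P(H)$ is a
$K(\Z,2)$, hence there is a map $c\colon\G_P\to\mathbb P(H)$ inducing an isomorphism
on $\pi_2$. Let
\[ M=\{(Q,\xi)\in\G_P\times H\mid\xi\in c(Q),\ \norm\xi=1\}. \]
This is a complete metric space and a locally trivial circle bundle over $\G_P$.

Let $\Phi(x)$ be the part of $M$ lying over $G_x$. The boundary map
$\pi_2G_x\to\pi_1S^1$ of this bundle is an isomorphism, so $\Phi(x)$ is
$3$-connected. In a local trivialization of $M$, the sets $\Phi(x)$ become
$G_x\times S^1$. They are therefore lower semicontinuous and equi-locally
contractible. By (M2) with $n=3$ they have a selection, and its first component is an
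$r$-spectral section.
\end{proof}

\sub{Localization.}
A spectral section can be confined to any $\nu(d)$ consecutive bands.

\begin{cor}\label{cor:loc}
Let $\dim X\leq d$. Suppose that the operators $\A_x$ have compact resolvents and are
unbounded above and below, and that $\A$ is homotopic to an invertible family.
\begin{enumerate}
\item Let $j\in\Z$, and let $a<b$ be continuous functions with $a<\lambda_{j+1}$ and
$\lambda_{j+\nu(d)}<b$. Then there is a spectral section $Q$ with
$\one_{[b,\infty)}(\A)\leq Q\leq\one_{(a,\infty)}(\A)$.
\item Put $\rho_l=\inf_j\max\bigl(0,\ \sup_X\lambda_{j+l},\ -\inf_X\lambda_{j+1}\bigr)$.
If $X$ is connected, then $\rho_0\leq R_{\inf}(\A)\leq\rho_{\nu(d)}$. In particular,
$R_{\inf}(\A)=\rho_0$ when $d\leq2$.
\end{enumerate}
\end{cor}

\begin{proof}
A generalized spectral section exists by Proposition \ref{prop:Pr}, and all the bands
are defined on the whole of $X$. The family $\A-(a+b)/2$ with the cut-off $(b-a)/2$
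has $n^+\geq j+\nu(d)$ and $n^-\geq-j$. Theorem \ref{thm:bands} gives the first claim,
and with it the upper bound in the second. If $X$ is connected and an $R$-spectral
section exists, then $N\geq0$. This means that $\lambda_j<R$ and $\lambda_{j+1}>-R$
on $X$ for some $j$, which gives the lower bound.
\end{proof}

\section{Sharpness}

\sub{Families of matrices.}
Fix a self-adjoint operator $D$ with compact resolvent, unbounded above and below, and
without spectrum in $[-1,1]$. Let $X$ be a compact set of Hermitian $n\times n$
matrices. We consider the family $\A_B=B\oplus D$, $B\in X$, with the cut-off $r=1$.
It is homotopic to the invertible family $1\oplus D$. A $1$-spectral section for it is
the same thing as a subbundle $V\subset X\times\CC^n$ such that $V_B$ contains the
eigenvectors of $B$ with eigenvalues $\geq1$, and $V_B^\perp$ contains those with
eigenvalues $\leq-1$.

Suppose that every $B\in X$ has at most one positive and at most one negative
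eigenvalue, counted with multiplicity. Then $P=0\oplus\one_{[0,\infty)}(D)$ has
$n^+\geq-1$ and $n^-\geq n-1$, so that $N\geq n-2$.

For $l<n$, we identify $\CP^l$ with the set of rank one projections onto lines in
$\CC^{l+1}\subset\CC^n$. Let
\[ C_l=\{t\Pi\mid\Pi\in\CP^l,\ 0\leq t\leq1\} \]
be the cone over it. We write $\gamma$ for the tautological line bundle over $\CP^l$,
and $1-h$ for its total Chern class.

\begin{thm}\label{thm:sharp}
For every $d\geq1$ there is a family with compact resolvents, over a connected finite
complex of dimension at most $d$, which is homotopic to an invertible family, has
$N=\nu(d)-1$ for $r=1$, and has no $1$-spectral section.
\end{thm}

\begin{proof}
We use the construction above with $n=\nu(d)+1$, so that $N\geq\nu(d)-1$. In each case
we show that the subbundle $V$ does not exist. Theorem \ref{thm:bands} then forces
$N=\nu(d)-1$. Since $X$ will be connected, $V$ would have constant rank.

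\smallskip
1. For $d=1,2$ we have $n=1$; take $X=[-1,1]$. The rank of $V$ would be $0$ at one end
and $1$ at the other.

\smallskip
2. Let $d=2k+3$ with $k\geq0$, so that $n=2k+3$. Take $X=C_{k+1}\cup(-C_{k+1})$. One of
the bundles $V$, $V^\perp$ has rank at most $k+1$. By the symmetry $B\mapsto-B$ we may
assume that it is $V$. Over $\CP^{k+1}$ we have $V=\gamma\oplus F$ with $\rk F\leq k$,
and
\begin{equation}\label{eq:chern}
c(F)=c(V)\,(1+h+\dots+h^{k+1}).
\end{equation}
Since $V$ extends over the cone, $c(V)=1$. Thus $c_{k+1}(F)\neq0$, which contradicts
$\rk F\leq k$.

\smallskip
3. Let $d=2k+2$ with $k\geq2$, so that again $n=2k+3$. This time we cone off only a
hyperplane. Put $X'=\CP^{k+1}\cup C_k$ and $X=X'\cup(-X')$; then $\dim X=2k+2$. As
before, we may assume \eqref{eq:chern} with $\rk F\leq k$. The bundle $V$ is trivial
over $\CP^k$, so its restriction to $\CP^{k+1}$ is pulled back from
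$\CP^{k+1}/\CP^k=S^{2k+2}$. By Bott's integrality theorem \cite{Hu}, the top Chern
class of a complex bundle over $S^{2k+2}$ is divisible by $k!$. Hence
$c(V)=1+ah^{k+1}$ with $k!\mid a$, and $c_{k+1}(F)=(1+a)h^{k+1}$. Since $k!\geq2$, this
class is non-zero, which is again a contradiction.

\smallskip
4. Let $d=4$, so that $n=4$. Let $\Pi_4$ be the projection onto the last coordinate
line, and put $W=\{\Pi-\Pi_4\mid\Pi\in\CP^2\}$. Let $X$ be the union of $C_1$, $-C_1$,
$W$, and a segment from $0$ to a point of $W$. The bundle $V$ is trivial over $C_1$ and
contains the non-trivial bundle $\gamma$ over $\CP^1$, so $\rk V\geq2$. In the same way
$-C_1$ forces $\rk V^\perp\geq2$. Thus $\rk V=2$.

Over $W\cong\CP^2$ we have $\gamma\subset V\subset\CC^3$. So the orthogonal complement
of $\gamma$ in $\CC^3$ is a sum of two line bundles. Its Chern class $1+h+h^2$ must then
equal $(1+ah)(1+bh)$ with $a,b\in\Z$. But $a+b=ab=1$ has no integer solutions.
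\end{proof}

\sub{A fixed homotopy class.}
Dimensions $2$ and $4$ are exceptional only for the existence problem. The bound
$2k+1$ in Theorem \ref{thm:deform} cannot be raised for any $k\geq0$.

\begin{exm}
Take $n=2k+2$ and $X=\CP^{k+1}$, so that $\dim X=2k+2$. Let
$P=P^0\oplus\one_{[0,\infty)}(D)$, where $P^0$ is a constant projection of rank $k+1$.
Then $n^+=k$ and $n^-=k+1$, so the margin is $k$ everywhere.

In this example $S^+$ is continuous. The Fredholm family
$S^+\colon\im P\to\im S^+$ has index $(k+1)-[\gamma]\in K^0(X)$, and this class is
unchanged by homotopies of the generalized spectral section $P$. If $P$ were homotopic
to a $1$-spectral section $Q$, the class would be represented by the bundle
$\im(Q-S^+)$ of rank $k$. This is impossible, because its Chern class $c_{k+1}$ equals
$h^{k+1}\neq0$.
\end{exm}

\end{document}
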